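\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title{Optimal Generalized Binary Split Trees in Polynomial Time:\\
A Top-Down Dynamic-Programming Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{generalized binary split tree} is a search tree in which each node performs an equality test and then a less-than test, on two unrelated keys. In 1984 Huang and Wong published an $O(n^5)$ algorithm for building such a tree of minimum expected search cost. Chrobak, Golin, Munro and Young later showed that this algorithm is incorrect, and left open whether the problem can be solved in polynomial time.

We solve it in $O(n^{4.59})$ time for arbitrary weights. The algorithm is a top-down dynamic program that leaves a node unlabelled for up to $\log_2 n+O(\log\log n)$ levels and assigns keys of similar weight in batches. We also show that the problem becomes NP-hard if unsuccessful searches are given weights.
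\end{abstract}

\section{Introduction}

Let $K=\{1,\ldots,n\}$ be a set of \emph{keys}. A \emph{generalized binary split tree} (GBST) for $K$ is a binary tree with $n$ nodes. Each node has a \emph{stored key} and a \emph{split key}, both in $K$, and each key is stored exactly once. A search for $x$ starts at the root and halts when it finds $x$ stored at the current node. Otherwise it moves left if $x$ is less than the split key, and right if not. The search for every key must succeed. Let $\dep(k)$ be the number of nodes visited by the search for $k$.

The input is a list of weights $w_1,\ldots,w_n\ge0$. The output is a GBST $T$ that minimizes
\[
Cost(T)=\sum_{k=1}^n w_k\dep(k).
\]

If stored and split keys must coincide, this is the optimal binary search tree problem, solved by Knuth \cite{Knuth} in $O(n^2)$ time. Sheil \cite{Sheil} separated the two keys, but required each node to store the heaviest key of its subtree. Optimal trees of that kind, called \emph{binary split trees}, can be built in $O(n^5)$ time \cite{HW1,Perl,HHHW}, later improved to $O(n^4)$ \cite{CGMY15}.

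Huang and Wong \cite{HW2} dropped the heaviest-key rule, since it can increase the cost. For example, take the weights $(3,3,1,1,1,1,4)$. Store key $1$ at the root, key $2$ at its left child with children $3,4$, and key $7$ at its right child with children $5,6$. This tree costs $29$. Every tree with key $7$ at the root costs at least $30$.

The difficulty is that a subtree holds an interval of keys minus some \emph{holes}, the keys already stored above it. Under the heaviest-key rule, the number of holes tells us which keys they are. The same fact underlies the algorithm of \cite{AKKL} for two-way comparison trees. In a GBST it fails, and there are exponentially many candidate sets of holes. Huang and Wong kept one best set for each interval and each number of holes, and claimed an $O(n^5)$ algorithm. Chrobak, Golin, Munro and Young \cite{CGMY15,CGMY22} gave a counterexample and noted that no polynomial-time algorithm is known. To our knowledge the question has remained open.

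Our main result is a polynomial-time algorithm. Its plan comes from the work of Golin, Xu and Yu \cite{GXY} on prefix-free coding. They grow a tree from the top, describe a partial tree by a \emph{signature} that records its open places, charge all unplaced weight once per level, and then save a factor of $n$ by \emph{batching}.

We apply this plan to the holes. On passing a node we do not decide which key it stores. The node becomes an open \emph{slot}, and we decide only which child will supply its key. A signature records the heights of the open slots. We prove that in an optimal tree a key can lie at most $\log_2n+O(\log\log n)$ levels above a heavier one. Older slots therefore belong to the heaviest keys, and polynomially many signatures suffice. Batching again saves a factor of $n$, by a different mechanism: the batches of \cite{GXY} are groups of table entries sharing a running minimum, while ours are groups of keys of similar weight. Table~\ref{tab} summarizes the results.

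\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Problem & Previous status & This paper\\ \hline\hline
GBST, successful searches & open; $O(n^5)$ claim \cite{HW2} refuted \cite{CGMY22} & $O(n^{4.59})$\\ \hline
GBST, with unsuccessful searches & no polynomial algorithm known & NP-hard\\ \hline
\end{tabular}
\caption{The complexity of finding an optimal GBST.}
\label{tab}
\end{table}

\subsection{The problems}

A \emph{position} in a tree is a node or a missing (\emph{null}) child of a node. Each position $v$ has an interval $I(v)$ of keys. The root has interval $K$, and the split key of a node divides its interval between its two children, either of which may receive the empty interval. All searches succeed exactly when each key is stored at a node whose interval contains it. In that case, every key of $I(v)$ is stored either in the subtree of $v$ or at a proper ancestor of $v$. Logarithms are base $2$.

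\medskip\noindent\underline{\em Successful Searches:}\\
This is the problem defined above, and the one left open in \cite{CGMY22}. Additions and comparisons of weights, and their multiplication by integers of $O(\log n)$ bits, take unit time.

\begin{theorem}\label{thm:alg}
An optimal GBST can be found in $n^{3+\log 3}(\log n)^{O(1)}=O(n^{4.59})$ time and $n^3(\log n)^{O(1)}$ space.
\end{theorem}

The algorithm is deterministic and strongly polynomial. The power of $\log n$ in our bound is large (about $70$), and we make no claim of practicality.

\medskip\noindent\underline{\em Unsuccessful Searches:}\\
Now also give a weight $q_k\ge0$ to the queries lying between key $k$ and the next key. Such a query fails every equality test and behaves like $k$ in every less-than test. It ends at the null position whose interval contains $k$, after visiting $\len(k)$ nodes. The cost of a tree becomes $\sum_k\bigl(w_k\dep(k)+q_k\len(k)\bigr)$.

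\begin{theorem}\label{thm:hard}
Given integer weights $w_k,q_k$ and a bound $C$, all in binary, it is NP-complete to decide whether some GBST has cost at most $C$.
\end{theorem}

Section~\ref{sec:dp} develops the dynamic program and speeds it up, proving Theorem~\ref{thm:alg}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. The only outside result used in the proofs is the NP-completeness of Independent Set in cubic graphs \cite{GJ}.

\section{The Top-Down DP for Generalized Split Trees}\label{sec:dp}

\subsection{The Shape of Optimal Trees}

We begin with three simplifications, none of which changes the problem.

\medskip\noindent{\em Assumption 1:} A tree may contain \emph{vacant} nodes, which store no key.\\
To remove them, repeatedly delete a vacant leaf or move a key up into a vacant ancestor. No search, successful or not, becomes longer. Conversely, null positions may be filled with vacant nodes at no cost to successful searches.

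\medskip\noindent{\em Assumption 2:} In constructing trees, split keys may be ignored.\\
Call a binary tree that stores each key of $S\subseteq K$ once a \emph{tree for $S$} if, at every node, the keys stored in the left subtree are less than those stored in the right subtree. Every GBST has this property. Conversely, take a tree for $K$ with no vacant nodes, and make every only child a right child. At each non-leaf use the least key of the right subtree as split key. The result is a GBST of the same cost.

\medskip\noindent{\em Assumption 3:} All weights are positive and $n\ge2$.\\
Keys of weight zero can be set aside and added as leaves at the end.

\medskip
Write $w(S)$ for the total weight of $S$, and $f(S)$ for the minimum cost of a tree for $S$. Write $W(v)$ for the weight stored in the subtree of $v$. Each subtree of an optimal tree is optimal for the set that it stores, since it can be replaced by any other tree for that set. Put
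\[
\Lambda=20\lceil\log n\rceil+22\ \ge\ 42 .
\]

Subtree weights in optimal binary search trees are known to decay geometrically (see, e.g., \cite{HLM}). The usual rotation argument does not apply to GBSTs, because a key on the rotated path may belong in the middle of a subtree below it. We cut the subtrees at such keys instead.

\begin{lemma}\label{lem:half}
If $v$ is ten levels below $u$ in an optimal tree, then $W(v)\le W(u)/2$.
\end{lemma}

\begin{proof}
Work in the subtree of $u$. Deleting the ten proper ancestors of $v$ leaves at most ten loose keys and at most eleven subtrees, whose key ranges are disjoint. Cut these ranges at the loose keys. This gives at most $21$ pieces. For each piece, take a copy of its subtree and erase all other keys. Make each loose key a one-node tree.

We now have at most $31$ trees with disjoint ranges. Hang them in order, five levels below the root of a complete vacant tree. The keys from the subtree of $v$ rise five levels, and no other key sinks more than five. By optimality, $5W(v)\le5(W(u)-W(v))$.
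\end{proof}

\begin{lemma}\label{lem:insert}
If $x\notin S$ and every key of $S$ weighs at most $M$, then
$f(S\cup\{x\})\le f(S)+(\Lambda w_x+M)/2$.
\end{lemma}

\begin{proof}
Let $j=\lceil\log n\rceil+1$. Walk $10j$ levels down an optimal tree for $S$. At each step go left if $x$ is less than every key in the right subtree, and right otherwise. By Lemma~\ref{lem:half}, the node $v$ reached has $W(v)\le2^{-j}nM\le M/2$. Put a new node storing $x$ in the place of $v$, with $v$ as its only child. This is a tree for $S\cup\{x\}$, and the cost has grown by $(10j+1)w_x+W(v)$. Finally, $10j+1=\Lambda/2$.
\end{proof}

Although the heaviest-key rule is false, a weak form of it holds.

\begin{lemma}\label{lem:heavy}
If node $u$ of an optimal tree stores $x$, then every key in the subtree of $u$ weighs at most $\Lambda w_x$.
\end{lemma}

\begin{proof}
Let the subtree store $S$, and let its left and right subtrees store $S_L$ and $S_R$. Then $f(S)=w(S)+f(S_L)+f(S_R)$. Let $z$ be a heaviest key of $S$, of weight $M$. We may suppose that $z\ne x$ and, by symmetry, that $z\in S_L$. Erasing $z$ gives $f(S_L\setminus\{z\})\le f(S_L)-M$.

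Now store $z$ at $u$. Add $x$ to the left set if it is less than all of $S_R$, and to the right set otherwise. By Lemma~\ref{lem:insert} and optimality, $0\le-M+(\Lambda w_x+M)/2$.
\end{proof}

When all keys are light compared with their subtree, the weight nearly halves at every level.

\begin{lemma}\label{lem:shift}
Let $v$ be $r\ge2$ levels below $u$ in an optimal tree, and let every key in the subtree of $u$ weigh at most $M$. Then
\[
W(v)\le4\cdot2^{-r}W(u)+2^r\Lambda M .
\]
\end{lemma}

\begin{proof}
Let the subtree of $u$ store $S$. After adding vacant nodes, there are $2^r$ subtrees rooted $r$ levels below $u$. They form $2^{r-1}-1\ge2^{r-2}$ sibling pairs that do not contain $v$. One of these pairs weighs at most $4\cdot2^{-r}W(u)$.

Erase the set $P$ of keys stored above this level or at $v$, so $|P|\le2^r$. In the ordered list of $2^r$ subtrees, replace the subtree of $v$ by the subtrees of its two children, and join the light pair under a new vacant root. The list again has $2^r$ members. Hang them in order $r$ levels below $u$.

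The keys below $v$ rise one level, the key at $v$ is gone, and only the light pair sinks, by one level. Hence
\[
f(S\setminus P)\le f(S)-W(v)+4\cdot2^{-r}W(u).
\]
Inserting the keys of $P$ one at a time, Lemma~\ref{lem:insert} gives $f(S)\le f(S\setminus P)+2^r\Lambda M$. Adding the two inequalities proves the lemma.
\end{proof}

The next lemma is what limits the age of a slot.

\begin{lemma}\label{lem:window}
Let $u$ be a node of an optimal tree. Suppose that every key in its subtree weighs at most $M$, and that $W(u)\le\nu M$ with $1\le\nu\le n$. If a key $y$ with $w_y\ge M/(2\Lambda)$ is stored $t$ levels below $u$, then
\[
t\le\log\nu+44\log\Lambda .
\]
\end{lemma}

\begin{proof}
Walk from $u$ toward $y$, stopping when $y$ is reached. At the current node $v$, write $W(v)=\mu\Lambda M$ and $\mu=81\cdot2^{\alpha}$. Initially $\alpha\le\log\nu$.

While $\alpha>1$, descend $r=\lfloor\frac12\log\mu\rfloor$ levels. Here $2\le r\le\alpha/2+4$ and $\sqrt\mu/2<2^r\le\sqrt\mu$. By Lemma~\ref{lem:shift} the new value of $\mu$ is at most $8\sqrt\mu+\sqrt\mu=81\cdot2^{\alpha/2}$. Thus each round at least halves $\alpha$. There are at most $1+\log\log n\le\log\Lambda$ rounds, and together they cover at most $\log\nu+4\log\Lambda$ levels.

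Once $\alpha\le1$ we have $W(v)\le162\Lambda M\le324\Lambda^2w_y$. The subtree weight halves every ten levels, and it is at least $w_y$ throughout the walk. So at most $10\log(648\Lambda^2)\le40\log\Lambda$ levels remain.
\end{proof}

\subsection{The Basic Top-Down Dynamic Program}

We describe the DP for any grouping of the keys of the following kind. The finest grouping gives a first polynomial bound, and a coarser one gives the speedup.

\begin{definition}\label{def:batch}
A \emph{batching} is a partition of $K$ into nonempty sets $B_1,\ldots,B_g$ such that
\begin{itemize}
\item every key of $B_c$ is strictly heavier than every key of $B_{c+1}$, and
\item every key of $B_c$ weighs more than $\tau_c/2$, where $\tau_c$ is the largest weight in $B_c$.
\end{itemize}
For $1\le c\le g$ set
\[
M_c=\Lambda\tau_c,\qquad
\nu_c=\Bigl\lceil\frac1{M_c}\sum_{k:\,w_k\le M_c}w_k\Bigr\rceil,\qquad
t_c=\lfloor\log\nu_c+44\log\Lambda\rfloor .
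\]
\end{definition}

Note that $1\le\nu_c\le n$. We also put $B_{g+1}=\emptyset$.

\begin{definition}
A \emph{signature} is a triple $(I,c,A)$, where $I$ is a possibly empty interval of keys, $1\le c\le g+1$, and $A$ is a finite set of nonnegative integers called \emph{slots}. Its keys are
\[
S(I,c)=I\cap(B_c\cup\cdots\cup B_{g+1}).
\]
It is \emph{valid} if $c\le g$ and $A\subseteq\{0,\ldots,t_c\}$, or if $c=g+1$ and $A=\emptyset$.

A \emph{placement} for the signature puts one key of $S(I,c)$ in each slot and stores the remaining keys of $S(I,c)$ in a tree. The root of this tree has depth $1$, and slot $a$ has depth $-a$. The \emph{partial cost} of the placement is the sum of weight times depth over $S(I,c)$.
\end{definition}

Slot $0$ represents the parent of the current position, slot $1$ its grandparent, and so on. A placement for $(K,1,\emptyset)$ is a tree for $K$, and its partial cost is its cost.

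\begin{definition}
A signature $(I,c,A)$ with $c\le g$ has two kinds of moves.

\emph{Expansion.} Let $A^+=\{0\}\cup\{a+1\mid a\in A\}$. Cut $I$ into a lower interval $I_L$ and an upper interval $I_R$, and partition $A^+$ into $A_L$ and $A_R$. One of the intervals may be empty, but an empty interval receives no slots. The value of this move is
\begin{equation}\label{eq:expand}
w(S(I,c))+OPT[I_L,c,A_L]+OPT[I_R,c,A_R].
\end{equation}

\emph{Discharge.} Let $k_1,\ldots,k_m$ be the keys of $I\cap B_c$ in non-increasing order of weight, where $m$ may be $0$. If $m\le|A|$, let $a_1>\cdots>a_m$ be the $m$ largest slots. The value of this move is
\begin{equation}\label{eq:discharge}
-\sum_{i=1}^ma_iw_{k_i}+OPT\bigl[I,\,c+1,\,A\setminus\{a_1,\ldots,a_m\}\bigr].
\end{equation}

Set $OPT[I,g+1,\emptyset]=0$, and set $OPT=\infty$ on invalid signatures. For any other signature, $OPT[I,c,A]$ is the least value of a move, or $\infty$ if there is no move.
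\end{definition}

Fill in the table by decreasing $c$, then increasing $|I|$, then decreasing $|A|$. Every move refers to earlier entries, because an expansion that does not shorten $I$ replaces $A$ by the larger set $A^+$.

\begin{lemma}\label{lem:sound}
Every finite entry $OPT[I,c,A]$ is the partial cost of a placement for $(I,c,A)$.
\end{lemma}

\begin{proof}
Use induction in the order above. For $c=g+1$ take the empty placement. For a discharge, add to the placement for the new signature the key $k_i$ in slot $a_i$, for each $i$.

For an expansion, take placements for the two new signatures. The key in slot $0$ becomes the root, and their two trees become its subtrees. This is legal because $I_L$ lies below $I_R$. The key in slot $a+1$ moves to slot $a$. Every key of $S(I,c)$ has its depth increased by exactly one, which accounts for the first term of (\ref{eq:expand}).
\end{proof}

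\begin{lemma}\label{lem:complete}
$OPT[K,1,\emptyset]=f(K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound} it suffices to prove $OPT[K,1,\emptyset]\le f(K)$. Fix an optimal GBST. For a position $v$, let $\dep(v)$ be one more than its number of proper ancestors. Call $(v,c)$ \emph{active} if it is $(\mathrm{root},1)$, or if $v$ is not the root and
\begin{itemize}
\item[(i)] the subtree of $v$ stores no key of $B_1\cup\cdots\cup B_{c-1}$, and
\item[(ii)] the subtree of the parent of $v$ stores some key of $B_1\cup\cdots\cup B_c$.
\end{itemize}
For an active pair define
\begin{align*}
A(v,c)&=\{\dep(v)-1-\dep(k)\mid k\in S(I(v),c)\text{ is stored above }v\},\\
P(v,c)&=\sum_{k\in S(I(v),c)}w_k\bigl(\dep(k)-\dep(v)+1\bigr).
\end{align*}

We first check that $(I(v),c,A(v,c))$ is valid. This is clear if $v$ is the root or $c=g+1$. Otherwise, let slot $a\in A(v,c)$ come from a key $x$ stored at node $u$. Since $w_x\le\tau_c$, Lemma~\ref{lem:heavy} shows that every key in the subtree of $u$ weighs at most $M_c$. Hence $W(u)\le\nu_cM_c$. By (ii), some key of weight more than $\tau_c/2=M_c/(2\Lambda)$ is stored at least $a$ levels below $u$. Lemma~\ref{lem:window} gives $a\le t_c$.

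We now show that $OPT[I(v),c,A(v,c)]\le P(v,c)$ for every active pair. The proof is by induction, treating deeper positions and larger $c$ first. For $c=g+1$ both sides are $0$. For $c\le g$ there are two cases.

\emph{Case 1: the subtree of $v$ stores a key of $B_c$.} Then $v$ is a node, and its child positions $v_L,v_R$ give active pairs $(v_L,c)$ and $(v_R,c)$. By (i), the key stored at $v$ is in $S(I(v),c)$. So $A(v_L,c)$ and $A(v_R,c)$ partition $A(v,c)^+$, and an empty interval receives no slots. Also
\[
P(v,c)=w(S(I(v),c))+P(v_L,c)+P(v_R,c).
\]
The claim follows from (\ref{eq:expand}).

\emph{Case 2: it does not.} Then $v$ is not the root, $(v,c+1)$ is active, and all keys of $I(v)\cap B_c$ are stored above $v$. Any two keys of $I(v)$ stored above $v$ can be swapped, because the interval of each ancestor contains both. By optimality, if their weights differ then the heavier one is higher. So the keys of $I(v)\cap B_c$ occupy the largest slots of $A(v,c)$, in order of weight. The remaining slots form $A(v,c+1)$, and
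\[
P(v,c)=-\sum_ia_iw_{k_i}+P(v,c+1).
\]
The claim follows from (\ref{eq:discharge}).

Since $P(\mathrm{root},1)=f(K)$, the lemma is proved.
\end{proof}

An optimal tree is recovered by tracing back the minimizing moves, as in the proof of Lemma~\ref{lem:sound}.

It remains to count the work. A set of slots is a string of $O(\log n)$ bits. For fixed $c$ there are $O(n^22^{t_c})$ valid signatures. For each interval there are $O(n)$ cuts, and $\sum_A2^{|A|+1}=O(3^{t_c})$ choices of $(A,A_L,A_R)$. For each interval, $w(S(I,c))$ and the sorted list $I\cap B_c$ take $O(n)$ time to compute, after which each discharge takes $O(t_c)$ time. The total time is therefore
\begin{equation}\label{eq:time}
O\Bigl(n^3\sum_{c=1}^g3^{t_c}\Bigr)=n^3(\log n)^{O(1)}\sum_{c=1}^g\nu_c^{\log3}.
\end{equation}
With one batch for each distinct weight, $g\le n$ and $\nu_c\le n$ give time $n^{4+\log3}(\log n)^{O(1)}$. This already places the problem in P.

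\subsection{Batching for Speedup}

The expensive moves are the expansions, and they are repeated for every batch. There are many batches when there are many distinct weights, and $\nu_c$ is large when many weights are comparable. If comparable weights share a batch, these two effects cannot both be large.

Choose the batches greedily. Let $\tau_c$ be the largest weight not yet used, and let $B_c$ consist of all unused keys of weight greater than $\tau_c/2$. This satisfies Definition~\ref{def:batch}, and $M_{c+1}\le M_c/2$.

\begin{lemma}\label{lem:sum}
For the greedy batching, $\sum_{c=1}^g\nu_c\le3n$.
\end{lemma}

\begin{proof}
Fix a key $k$. The ratios $w_k/M_c$ with $M_c\ge w_k$ are at most $1$, and they at least double as $c$ increases. They therefore sum to at most $2$. Summing over $k$ gives at most $2n$, and the ceilings add at most $g\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
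Run the DP with the greedy batching. It is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}. By Lemma~\ref{lem:sum}, $\sum_c\nu_c^{\log3}\le(3n)^{\log3}$, so (\ref{eq:time}) is $n^{3+\log3}(\log n)^{O(1)}$. Here $3+\log3<4.59$. The table has $O(n^2\sum_c2^{t_c})=n^3(\log n)^{O(1)}$ entries.
\end{proof}

\section{Unsuccessful Searches}\label{sec:hard}

Heavy unsuccessful searches can force a long path whose nodes are all open slots, so that Lemma~\ref{lem:window} has no analogue. The cost of filling these slots is a quadratic function of the chosen keys, and we use it to count the edges inside a set of vertices.

Membership in NP is clear. For hardness we reduce from the following NP-complete problem \cite{GJ}: given a cubic graph on the vertices $1,\ldots,N$ and an integer $1\le\kappa\le N$, is there an independent set of size $\kappa$? We may assume that $N$ is large. Asymptotic notation below refers to $N\to\infty$.

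\subsection{The Construction}

Set
\[
R=9N/2,\qquad D=N^5,\qquad d=4(R+1)D,\qquad h=\kappa d,\qquad L=h+N+1 .
\]
Number the edges $1,\ldots,R/3$. For a vertex $s$, define $\chi_s$ on $\{1,\ldots,R\}$ as follows. At $3e-2,3e-1,3e$ it takes the values $1,-2,1$ if edge $e$ contains $s$, and $0,0,0$ if not. The numbers
\[
n_s(\tau)=D\bigl(4(R+1-\tau)+\chi_s(\tau)\bigr),\qquad 1\le\tau\le R,
\]
are decreasing in $\tau$ and lie between $0$ and $d$. Let $G_s$ be a \emph{group} of $d$ keys with weights in $\{0,\ldots,R\}$, exactly $n_s(\tau)$ of which weigh at least $\tau$. Every group has the same total weight $\omega=2DR(R+1)$.

For a set $U$ of $\kappa$ vertices, list the $h$ keys of its groups in non-increasing order of weight. Let $\Phi(U)$ be the cost of giving them the depths $1,\ldots,h$ in that order. Let $e(U)$ be the number of edges inside $U$.

\begin{lemma}\label{lem:phi}
$\Phi(U)=\Phi_0+6D^2e(U)$, where $\Phi_0$ is computable in polynomial time and does not depend on $U$.
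\end{lemma}

\begin{proof}
Put $n_U=\sum_{s\in U}n_s$ and $\chi_U=\sum_{s\in U}\chi_s$. The keys of weight at least $\tau$ have depths $1,\ldots,n_U(\tau)$, so
\[
\Phi(U)=\tfrac12\sum_\tau\bigl(n_U(\tau)^2+n_U(\tau)\bigr).
\]
The vector $\chi_U$ is orthogonal to every affine function of $\tau$. Hence the only term that depends on $U$ is $\frac12D^2\sum_\tau\chi_U(\tau)^2=3D^2(3\kappa+2e(U))$.
\end{proof}

In increasing order, the keys consist of $L$ \emph{segments} followed by a block $Z_{L+1}$. Each block $Z_t$ has $3L$ keys, and $\alpha_s,\gamma_t$ denote single keys. Segment $t$ is
\[
Z_t,\ \alpha_s,\ G_s,\ \gamma_t\quad\text{if $t=h+s$ with $1\le s\le N$},
\qquad\qquad
Z_t,\ \gamma_t\quad\text{otherwise}.
\]
Keys outside the groups have $w_k=0$. Only the keys $\alpha_s$ and $\gamma_t$ have $q_k>0$. Give every $\alpha_s$ the weight $q_{\alpha_s}=Q=nN\omega+1$, where $n$ is the number of keys. Then, for $t=L,L-1,\ldots,1$, let $q_{\gamma_t}$ be one more than $n$ times the sum of all weights assigned so far.

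The instance has polynomial size. Since no search visits more than $n$ nodes, an optimal tree minimizes the vector
\begin{equation}\label{eq:lex}
\Bigl(\len(\gamma_1),\ \ldots,\ \len(\gamma_L),\ \sum_s\len(\alpha_s),\ \sum_kw_k\dep(k)\Bigr)
\end{equation}
lexicographically.

\begin{lemma}\label{lem:upper}
For every set $U$ of $\kappa$ vertices there is a GBST with $\len(\gamma_t)\le t+1$ for all $t$,
\[
\sum_s\len(\alpha_s)\le\sum_s(h+s+3)-2\kappa,
\qquad
\sum_kw_k\dep(k)\le\Phi(U)+(N-\kappa)\omega h+o(D^2).
\]
\end{lemma}

\begin{proof}
By Assumption 1 we may use vacant nodes. Take a path $v_1,\ldots,v_L$ of right children from the root, where $v_t$ splits just after $\gamma_t$. The left child $u_t$ of $v_t$ stores $\gamma_t$ and has a null right child. It splits just before $\alpha_s$ if $t=h+s$ with $s\in U$, and just before $\gamma_t$ otherwise. Store $\alpha_s$ at $v_{h+s}$. Store the groups of $U$ at $v_1,\ldots,v_h$, heaviest first.

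For $s\notin U$, the left child of $u_{h+s}$ is vacant and splits just before $\alpha_s$. Its right child is vacant, splits just after $\alpha_s$, and has a null left child. Store each remaining group and each block in a balanced binary search tree, at the free position whose interval contains it.

Then $\len(\gamma_t)=t+1$. Also $\len(\alpha_s)$ is $h+s+1$ for $s\in U$, and $h+s+3$ otherwise. The groups of $U$ cost $\Phi(U)$. The keys of the other groups have depth $h+O(N)$, and $N\omega\cdot O(N)=O(N^4D)=o(D^2)$.
\end{proof}

\subsection{The Cost of an Optimal Tree}

Fix an optimal GBST. We repeatedly use the following fact. All keys in the interval of a null position are stored above it, so
\begin{equation}\label{eq:null}
\text{the null position reached by the unsuccessful search at $k$ has at most $\len(k)$ keys.}
\end{equation}

\begin{lemma}\label{lem:spine}
We have $\len(\gamma_t)=t+1$ for all $t$. There is a path $v_1,\ldots,v_L$ of right children from the root, such that $I(v_t)$ is a suffix of $K$ that begins in $Z_t$ and contains at least $2L$ keys of $Z_t$. For $t<L$, the unsuccessful search at $\gamma_t$ goes left from $v_t$ to a node $u_t$, and then right to a null position.
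\end{lemma}

\begin{proof}
The root serves as $v_1$. Suppose that $v_t$ has been found, and that $\len(\gamma_i)=i+1$ for all $i<t$. By (\ref{eq:lex}) and Lemma~\ref{lem:upper}, $\len(\gamma_t)\le t+1$. By (\ref{eq:null}), the search at $\gamma_t$ ends in an interval $J$ of at most $t+1<2L$ keys.

The interval $I(v_t)$ has at least $2L$ keys on each side of $\gamma_t$. Both of its ends must therefore be cut off, which takes two nodes. Hence $\len(\gamma_t)=t+1$, and the last two nodes of the search make the two cuts that bound $J$.

The keys above $J$ form the interval of a position $v'$. It is the right child of $v_t$ if $v_t$ makes the upper cut, and a grandchild of $v_t$ otherwise. Since $J$ contains at most $L$ keys of $Z_{t+1}$, the interval $I(v')$ contains at least $2L$ of them. In particular $v'$ is not null.

Let $t<L$. As before, $\len(\gamma_{t+1})\le t+2$, and this search must visit $v'$ and at least one more node. So $\dep(v')\le t+1$. Thus $v_t$ makes the upper cut, and we take $v_{t+1}=v'$.
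\end{proof}

Call $v_1,\ldots,v_L$ the \emph{spine}. A key of $G_s$ is stored either on the spine or in the subtree of $u_{h+s}$. In the second case its depth exceeds $h$.

\begin{lemma}\label{lem:lower}
The optimal tree has $\sum_s\len(\alpha_s)=\sum_s(h+s+3)-2\kappa$. Moreover, for some set $U$ of $\kappa$ vertices,
\[
\sum_kw_k\dep(k)\ge\Phi(U)+(N-\kappa)\omega h-o(D^2).
\]
\end{lemma}

\begin{proof}
Let $t=h+s$. The search at $\alpha_s$ passes through $u_t$, so $\len(\alpha_s)\ge t+1$. Let $U$ be the set of $s$ with $\len(\alpha_s)\le t+2$.

We claim that for $s\in U$, at most two keys of $G_s$ are off the spine. If the search at $\alpha_s$ goes right at $u_t$, then $G_s$ lies in the null right child of $u_t$. If it goes left, it enters an interval with at least $2L$ keys below $\alpha_s$. By (\ref{eq:null}) it must then visit a node $u'$ and leave by a null right child of $u'$. In this case the null right children of $u'$ and $u_t$ together cover $G_s$. In both cases the keys of $G_s$ are stored on the spine or at one of at most two other nodes, as claimed.

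Since $(\kappa+1)(d-2)>L$, it follows that $|U|\le\kappa$. Also,
\[
\sum_s\len(\alpha_s)\ge\sum_s(h+s+3)-2|U| .
\]
By (\ref{eq:lex}) and Lemma~\ref{lem:upper}, $|U|=\kappa$ and equality holds.

Consider the $h$ keys in the groups of $U$. Those on the spine have distinct depths, and the others have depth greater than $h$. Their $i$th smallest depth is therefore at least $i$, so they cost at least $\Phi(U)$.

At most $L-\kappa(d-2)\le3N+1$ keys of the other groups lie on the spine. Those groups therefore cost at least $(N-\kappa)\omega h-(3N+1)Rh$. The last term is $O(N^4D)=o(D^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take
\[
C=\sum_{t=1}^Lq_{\gamma_t}(t+1)+Q\Bigl(\sum_{s=1}^N(h+s+3)-2\kappa\Bigr)+\Phi_0+(N-\kappa)\omega h+3D^2 .
\]
If the graph has an independent set of size $\kappa$, then Lemmas~\ref{lem:phi} and~\ref{lem:upper} give a tree of cost at most $C-3D^2+o(D^2)$. If it has none, then $e(U)\ge1$ for every $U$ of size $\kappa$. Lemmas~\ref{lem:phi}, \ref{lem:spine} and~\ref{lem:lower} then show that the optimal cost is at least $C+3D^2-o(D^2)$. For large $N$, the optimal cost is therefore at most $C$ exactly when the independent set exists.
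\end{proof}

The weights $q_{\gamma_t}$ are exponentially large, so this proof does not establish strong NP-hardness.

\end{document}
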